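\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The Critical Density of Bad Ladders\\ in Dependent Percolation on $\ZZ^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each horizontal and each vertical ladder of bonds of the square lattice is declared bad with probability $\delta$. Bonds are open with probability $p_b$ on bad ladders and $p_g>1/2$ on good ones, and lines lying between two bad ladders are erased. De Lima, Sidoravicius and Vares showed that the critical value $\delta_c$ of $\delta$ is positive. We prove that
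\[
\min\{\delta_c,1/L\}\asymp\min\{p_b\,\theta^2,1/L\}
\]
with universal constants, where $\theta$ is the half-plane percolation probability and $L$ the correlation length at $p_g$. In particular, $\delta_c$ is of order exactly $p_b$ for every $p_g>1/2$. The main tool is a multi-scale recursion for the first inverse moment of crossing probabilities that are averaged over the disorder in one direction only.
\end{abstract}

\section{Introduction}

Lattice models whose disorder is constant along lines go back to McCoy and Wu \cite{MW}. In percolation the basic example is the randomly stretched lattice of Jonasson, Mossel and Peres \cite{JMP}. Its phase transition in the plane was established by Hoffman \cite{Ho}, and a second proof is due to Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST}. Kesten, Sidoravicius and Vares \cite{KSV} treated an oriented model with bad layers, and de Lima, Sidoravicius and Vares \cite{LSV} adapted their method to the model considered below. Environments that reinforce a nearly critical lattice are studied in \cite{DHKS} and, with disorder in both directions, in \cite{BSSS}. The theorems of \cite{Ho,HSST,KSV,LSV} say that percolation survives when the defects are rare enough. Here we ask how rare they have to be.

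Let us recall the model of \cite{LSV}. It lives on the nearest neighbour graph $\ZZ_+^2$ and has parameters $\delta\in[0,1]$, $p_g\in(1/2,1)$ and $p_b\in(0,p_g]$. The environment $\xi=(\xi^H,\xi^V)$ consists of independent Bernoulli variables $\xi^H_i,\xi^V_i$, $i\in\ZZ_+$, of mean $\delta$. The horizontal bonds $\langle(i,y),(i+1,y)\rangle$, $y\in\ZZ_+$, form a \emph{ladder}, which is \emph{bad} if $\xi^H_i=1$ and \emph{good} otherwise. The ladders of vertical bonds are classified in the same way by $\xi^V$. For $i\ge1$, the bonds on the line $x=i$ are \emph{useless} if $\xi^H_{i-1}=\xi^H_i=1$, and those on the line $y=i$ are useless if $\xi^V_{i-1}=\xi^V_i=1$. Given $\xi$, the bonds are independent. Useless bonds are closed, and any other bond is open with probability $p_b$ or $p_g$, according to whether its ladder is bad or good. We write $\PP$ for the joint law of the environment and the bonds. The probability of percolation decreases with $\delta$, and we put
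\[
\delta_c(p_b,p_g)=\sup\{\delta:\PP\{0\leftrightarrow\infty\}>0\}.
\]

The main theorem of \cite{LSV} is that $\PP\{0\leftrightarrow\infty\mid\xi\}>0$ almost surely when $\delta$ is small, so that $\delta_c>0$. Its proof requires $\delta<(8M)^{-2}$ for a scale parameter $M$ of order at least $1/p_b$, and so it cannot reach beyond densities of order $p_b^2$. The quantitative form of Hoffman's theorem in \cite{HSST} allows a density of defects equal to the power $-16$ of the ratio between scales.

Our result involves two quantities from homogeneous bond percolation with parameter $p>1/2$. The first is the probability $\theta(p)$ that the origin is joined to infinity \emph{inside the half-plane} $\ZZ_+\times\ZZ$. The second is Kesten's correlation length $L(p)$: the least $n\ge1$ for which $[0,n]^2$ is crossed from left to right with probability at least $1-\eps_*$, where $\eps_*$ is a sufficiently small absolute constant.

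\begin{theorem}\label{main}
There are universal constants $0<c_0<1<C_0$ such that the following holds for all $p_g\in(1/2,1)$ and $p_b\in(0,p_g]$, with $\theta=\theta(p_g)$ and $L=L(p_g)$.
\begin{enumerate}
\item[(i)] If $\delta\le c_0\min\{p_b\theta^2,1/L\}$, then $\PP\{0\leftrightarrow\infty\mid\xi\}>0$ for almost every $\xi$.
\item[(ii)] If $\min\{\delta,1/L\}\ge C_0\,p_b\theta^2$, or if $\delta>p_b$, then $\PP\{0\leftrightarrow\infty\}=0$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq-main}
c_0\min\{p_b\theta^2,1/L\}\le\min\{\delta_c,1/L\}\le C_0\min\{p_b\theta^2,1/L\}.
\end{equation}
\end{theorem}

For each $p_g>1/2$ there is thus a constant $c(p_g)>0$ with
\[
c(p_g)\,p_b\le\delta_c(p_b,p_g)\le p_b\qquad\text{for all }p_b\in(0,p_g].
\]
Moreover, once $p_b\le(C_0L\theta^2)^{-1}$, the ratio $\delta_c/p_b$ lies between $c_0\theta^2$ and $C_0\theta^2$, however close $p_g$ is to $1/2$. Put differently, the theorem locates the phase boundary up to universal factors in the whole dilute regime $\delta\le c_0/L$, where bad ladders are typically more than a correlation length apart. It does not do so outside this regime: when $p_bL\theta^2$ is large we only obtain $c_0/L\le\delta_c\le p_b$. We also leave open whether $\delta_c/p_b$ converges as $p_b\to0$.

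Most of the work goes into part (i). When $\delta$ is comparable with $p_b$, the distance between obstacles of a given strength is almost as small as the height needed to cross one of them. No power of the scale may therefore be lost in the renormalization. We freeze $\xi^H$ and average over $\xi^V$, so that attempts to cross an obstacle at different heights become independent. We then follow each obstacle down through the scales, until it disappears or splits in two. In the second case the two parts are joined by a long vertical path in the gap between them. This gains a factor that is summable over the scales, and closes a recursion for the mean of the inverse crossing probability.

Several ingredients are borrowed. Grouping defects into runs comes from \cite{KSV,LSV}, and static scales along which an isolated defect fades come from \cite{HSST}. Recursive control of the law of a success probability, conditioned on one of two sequences, is in the spirit of Basu and Sly \cite{BS}. Renormalization at the correlation length was used in \cite{DHKS}, and the role of the half-plane exponent in gluing half-planes is discussed in \cite{DGT}. Part (ii) is a barrier argument of the kind used for heavy-tailed stretching in \cite{HSST}.

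Section~\ref{bernoulli} collects estimates for homogeneous percolation. Section~\ref{grouping} describes how the environment is decomposed, and Section~\ref{renormalization} turns this into a one-scale criterion for percolation. Theorem~\ref{main} is proved in Section~\ref{proof}. Section~\ref{potts} applies it to a disordered Potts model. Throughout, $c$ and $C$ are positive universal constants that may change from line to line, and $\asymp$ means equality up to such constants.

\section{Bernoulli percolation in half-planes and strips}\label{bernoulli}

Let $P_p$ be homogeneous bond percolation with $p\in(1/2,1)$, and write $\theta=\theta(p)$, $L=L(p)$. Let $\pi(n)$ be the probability that the origin is joined within $\ZZ_+\times\ZZ$ to a vertex at sup-distance $n$, with $\pi(0)=1$. Let $\pi(m,n)$ be the probability that an open path joins the inner and outer boundaries of the half-annulus with radii $m\le n$. We use three known facts.
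\begin{enumerate}
\item[(K1)] A rectangle of bounded aspect ratio has an open crossing with probability bounded below, uniformly in $p$. For $p\le3/4$ the same holds for dual crossings, as long as the sides are at most a fixed multiple of $L$.
\item[(K2)] A $2n\times n$ rectangle has no open crossing in the long direction with probability at most $Ce^{-cn/L}$.
\item[(K3)] There is $\alpha<1/2$ such that $\pi(m,n)\ge c(m/n)^\alpha$ for $1\le m\le n$ at $p=1/2$, and hence for all $p\ge1/2$.
\end{enumerate}
The first two are the Russo--Seymour--Welsh and near-critical estimates; see \cite{Ke} and the account in \cite{No}. The third is the bound on the half-plane one-arm exponent of Duminil-Copin, Manolescu and Tassion \cite{DMT}. (For its exact value $1/3$, which we do not need, see \cite{IP,Zh}.) As usual, (K1) and the FKG inequality give
\begin{equation}\label{quasi}
\pi(2n)\asymp\pi(n),\qquad\pi(n)\asymp\pi(m)\pi(m,n)\qquad(1\le m\le n).
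\end{equation}

\begin{lemma}\label{arms}
For $1\le m\le n$,
\begin{gather}
\sum_{j=0}^n\pi(j)^2\le Cn\pi(n)^2,\qquad m\pi(m)^2\le Cn\pi(n)^2,\label{arms1}\\
\theta\le\pi(n),\qquad\pi(L)\le C\theta,\qquad\sum_{j=1}^L\frac1{j\pi(j)^2}\le\frac C{\theta^2}.\label{arms2}
\end{gather}
\end{lemma}
\begin{proof}
By (K3) and \eqref{quasi}, $\pi(j)\le C(n/j)^\alpha\pi(n)$ for $1\le j\le n$. Since $2\alpha<1$ and $\pi(1)\ge1/2$, this gives \eqref{arms1}. Clearly $\theta\le\pi(n)$. An arm of length $L$ is continued to infinity by a half-circuit and crossings of rectangles of sizes $2^iL$, $i\ge0$. By FKG, (K1) and (K2), this costs a constant factor, so $\pi(L)\le C\theta$. If $p\le3/4$, dual half-circuits in dyadic half-annuli give $\theta\le\pi(L)\le C(j/L)^c\pi(j)$ for $1\le j\le L$, and the last bound follows. If $p>3/4$ it is trivial, because $L$ is then bounded.
\end{proof}

Next take integers $\ell\ge8$ and $1\le g\le4\ell$, and put $b=g\wedge\ell$. For $y,y'\in[\ell/4,3\ell/4]\cap\ZZ$, let $A(y,y')$ be the event that $(1,y)$ is joined to $(g,y')$ inside $[1,g]\times[1,\ell-1]$. Let $A(y)$ be the event that $(1,y)$ is joined inside this rectangle to its right side.

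\begin{lemma}\label{strip}
If $|y-y'|<b$, then $P_p(A(y,y'))\ge c\pi(b)^2$. For all $y,y',z,z'$,
\[
P_p(A(y,y')\cap A(z,z'))\le C\pi(b)^2\,\pi(|y-z|\wedge b)\,\pi(|y'-z'|\wedge b).
\]
If $g=2\ell$, then $P_p(A(y))\ge c\pi(\ell)$ and $P_p(A(y)\cap A(z))\le C\pi(\ell)\pi(|y-z|)$.
\end{lemma}
\begin{proof}
We may assume that $b$ is large, since otherwise all the bounds are immediate. For the lower bounds, ask for an arm of length $b/8$ at each prescribed endpoint. Since $g\le4b$, the connection can be completed by a bounded number of half-circuits and rectangle crossings of size comparable with $b$. Now apply FKG and (K1).

For the upper bounds, put $r=|y-z|$ and consider the event that $(1,y)$ and $(1,z)$ both have arms of length $b/3$. If $1\le r\le b/12$, its probability is at most $\pi(\lfloor r/3\rfloor)^2\pi(2r,\lfloor b/3\rfloor)\le C\pi(r)\pi(b)$, by \eqref{quasi}. It is at most $C\pi(b)$ if $r=0$, and at most $C\pi(b)^2$ if $r>b/12$. The corresponding event on the right side is independent of this one.
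\end{proof}

For an integer $R\ge1$, consider the strips $[1,g]\times\ZZ$ with $R<g<3R$. Let $\Xi_R$ be the maximum over these $g$ of the expected number of vertices of $\{1,g\}\times\ZZ$ that are joined to $(1,0)$ inside the strip. Thus $1\le\Xi_R<\infty$.

\begin{lemma}\label{susceptibility}
If $p\le3/4$, then $\Xi_L\le CL\theta^2$.
\end{lemma}
\begin{proof}
Let $u\in\{1,g\}\times\ZZ$ be at sup-distance $j$ from $(1,0)$. A connection between the two vertices forces arms in two disjoint half-boxes of radius $\lfloor(j\wedge L)/3\rfloor$. If $j\ge10L$, it also forbids horizontal dual crossings of at least $cj/L$ further disjoint rectangles of width $g$ and height $L$. By (K1), its probability is at most $C\pi(j\wedge L)^2e^{-cj/L}$. There are at most two vertices $u$ for each $j<L$, and at most $CL$ with $iL\le j<(i+1)L$ for each $i\ge1$. Sum over $u$ and use Lemma~\ref{arms}.
\end{proof}

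\section{The environment. Grouping}\label{grouping}

We return to the dependent model, with $\delta<1$. It is convenient to extend it to $\ZZ^2$, by indexing $\xi^H$ and $\xi^V$ by $\ZZ$. From now on a \emph{crossing} of a rectangle is an open path in it that joins two opposite sides and uses no bond of its boundary. The extension does not affect the crossings of rectangles in the quadrant.

\medskip
\noindent{\bf Notation.} Intervals are closed and have distinct integer endpoints. Two intervals \emph{overlap} if their interiors meet. We write $|I|$ for the length of $I$, and $I^{+r}$ for the set of points within distance $r$ of $I$. A random variable is \emph{determined by} $I=[a,b]$ if it is a function of $(\xi^H_i)_{a\le i<b}$. Variables determined by non-overlapping intervals are independent.

\medskip
Let $Q=\PP(\,\cdot\mid\xi^H)$. For $h\ge2$ define
\begin{align*}
q(I,h)&=Q\{I\times[0,h]\text{ has a horizontal crossing}\},\\
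v(I,h)&=Q\{I\times[0,h]\text{ has a vertical crossing}\}.
\end{align*}
Both are determined by $I$, and $q(I,h)>0$. Since $p_b\le p_g$, the configuration is a decreasing function of $\xi^V$ and of independent uniform variables attached to the bonds. Hence $Q$ satisfies the FKG inequality. Also, $Q$ is invariant under vertical shifts, and under $Q$ the crossings of $I\times[0,h]$ and $I\times[h,2h]$ are independent. Therefore
\begin{equation}\label{double}
1-q(I,2h)\le(1-q(I,h))^2.
\end{equation}

Fix an integer $\ell_0\ge8$ and put $\ell_k=2^k\ell_0$. A \emph{$k$-point} is an element of $\ell_k\ZZ$. A \emph{$k$-interval} is an interval whose endpoints are $k$-points, and a \emph{$k$-block} is a $k$-interval of length $\ell_k$. The law $\PP$ is symmetric in the two coordinates, so we may set
\[
\eps_k=\EE[1-q([0,2\ell_k],\ell_k)]=\EE[1-v([0,\ell_k],2\ell_k)].
\]
For a $k$-point $x$ let $B_k(x)=[x-\ell_k,x+\ell_k]$ and
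\[
f_k(x)=3-q(B_k(x),\ell_k)-v([x-\ell_k,x],\ell_k)-v([x,x+\ell_k],\ell_k).
\]
This variable is determined by $B_k(x)$, and $\EE f_k(x)\le3\eps_k$. The three crossings that appear in it link any horizontal crossing arriving at abscissa $x$ from beyond $x-\ell_k$ to any arriving from beyond $x+\ell_k$. So by FKG, for integers $a<x<b$,
\begin{equation}\label{glue}
q([a,b],\ell_k)\ge(1-f_k(x))\,q([a,x],\ell_k)\,q([x,b],\ell_k).
\end{equation}
\emph{A factor $q$ on the right may be omitted if its interval has length at most $\ell_k$}, because the crossing over $B_k(x)$ then covers that interval. We regard this as part of \eqref{glue}.

For a $k$-block $\Pi$ put $\phi(\Pi)=2-v(\Pi,2\ell_k)-q(\Pi,\ell_k)$. Stacking rectangles of height $2\ell_k$ that overlap in squares, and using a union bound, we get
\begin{equation}\label{tall}
1-v(\Pi,t\ell_k)\le t\phi(\Pi)\quad(t=1,2,\dots),\qquad\EE\phi(\Pi)\le2\eps_k.
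\end{equation}

\begin{definition}
Let $\eta=10^{-3}$. A $k$-point $x$ is \emph{$k$-rough} if $f_k(x)>\eta$, and \emph{$k$-smooth} otherwise. A \emph{$k$-run} is a $k$-interval that is the union of the intervals $B_k(x)$ over the $k$-rough points $x$ in its interior. A \emph{$k$-flaw} is an interval $B_{k+1}(x)$, with $x$ a $(k+1)$-rough point, whose interior contains no $k$-rough point.
\end{definition}

Whether $I$ is a $k$-run, or a $k$-flaw, is determined by $I$. The quantity that we shall propagate through the scales is
\begin{equation}\label{defM}
M_k=\sum_{\nu\ge2}2^\nu\,\EE\left[\frac1{q([0,\nu\ell_k],\ell_k)}\,;\ [0,\nu\ell_k]\text{ is a $k$-run}\right].
\end{equation}
Let $\rho_k$ be the same sum with $1/q$ replaced by $1$.

\begin{lemma}\label{rare}
If $\eps_k\le c$, then $\rho_k\le C\eps_k$. A given interval is a $k$-flaw with probability at most $C\eps_k^2$.
\end{lemma}
\begin{proof}
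A run of $\nu$ blocks has at least $\nu/2$ rough interior points. Among them are $\lceil\nu/4\rceil$ points whose intervals $B_k(x)$ do not overlap. By Markov's inequality and independence, $\rho_k\le\sum_{\nu\ge2}4^\nu(3\eps_k/\eta)^{\lceil\nu/4\rceil}\le C\eps_k$.

If $B_{k+1}(x)$ is a flaw, then \eqref{glue} and \eqref{double} give
\[
1-q(B_{k+1}(x),\ell_{k+1})\le(3\eta)^2\le\eta/2.
\]
As $x$ is $(k+1)$-rough, one of the two halves of $B_{k+1}(x)$ must have $1-v(\cdot,\ell_{k+1})>\eta/4$. The same inequality then holds for both $k$-blocks of that half. By independence, this has probability at most $2(4\eps_k/\eta)^2$.
\end{proof}

\noindent{\bf The defects of an interval.} Let $K$ be a $(j+1)$-interval. We select its \emph{$j$-defects} in two rounds. First take the connected components of the union of the $B_j(x)$, over the $j$-rough points $x$ interior to $K$. These are disjoint $j$-runs. Then go through the $(j+1)$-rough points $x$ interior to $K$ from left to right, and take $B_{j+1}(x)$ whenever it overlaps no interval taken so far. The intervals of the second round are $j$-flaws. By construction:
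\begin{enumerate}
\item[(D1)] A $j$-point interior to $K$, but not interior to any of the selected runs, is $j$-smooth.
\item[(D2)] If $D\subset K$ is a $(j+1)$-run, then each point of $D$ is within distance $3\ell_j$ of a $j$-defect of $K$.
\end{enumerate}
For (D2), note that $D$ is covered by intervals $B_{j+1}(x)$, each of which consists of four $j$-blocks and shares one of them with a defect.

\medskip
\noindent{\bf The descent of a run.} Let $I$ be an $n$-run, $n\ge1$, and put $D_n=K_n=I$. Suppose we have defined a $(j+1)$-run $D_{j+1}$ and a $(j+1)$-interval $K_{j+1}$ with $D_{j+1}\subset K_{j+1}\subset D_{j+1}^{+6\ell_{j+1}}$. By (D2),
\begin{equation}\label{near}
\text{each point of $K_{j+1}$ is within distance $15\ell_j$ of a $j$-defect of $K_{j+1}$.}
\end{equation}
If $j\ge1$, $K_{j+1}$ has only one $j$-defect, and this defect is a run, we call it $D_j$, put
\[
K_j=K_{j+1}\cap D_j^{+6\ell_j},
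\]
and continue. Otherwise we stop, and set $k=j$ and $J=K_k=K_{k+1}$. Applying (D2) at each step gives
\begin{equation}\label{located}
J\subset K_j,\qquad D_j\subset J^{+3\ell_j}\qquad(k<j\le n).
\end{equation}
The next definition lists the possible outcomes.

\begin{definition}
A \emph{pattern} $\gamma$ of level $k$ consists of a $(k+1)$-interval $J$ and non-overlapping $k$-intervals $I_1,\dots,I_m\subset J$, $m\ge1$, listed from left to right and each labelled ``run'' or ``flaw''. We require that each point of $J$ be within distance $15\ell_k$ of some $I_i$, and that the intervals labelled ``run'' be disjoint. If $k\ge1$, the list may not consist of a single run. We call $\gamma$ \emph{split} if $k\ge1$ and no label is ``flaw''; in that case $m\ge2$.
\end{definition}

Let $w=w(\gamma)=|J|/\ell_k$. Let $A_\gamma$ be the event that each $I_i$ is a $k$-run or a $k$-flaw, as its label says. Every descent ends in a pattern $\gamma$, formed by $J$ and its $k$-defects, for which $A_\gamma$ occurs.

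Put $X_i=1/q(I_i,\ell_k)$ if $I_i$ is labelled ``run'', and $X_i=1$ otherwise. If $\gamma$ is split, let $\Pi$ be the $k$-block immediately to the right of $I_1$. It lies in $J$ and overlaps no $I_i$. Define
\[
\begin{array}{lll}
S_\gamma=X_1+X_2\cdots X_m+\phi(\Pi)X_1\cdots X_m,&T_\gamma=X_1\cdots X_m&\text{if $\gamma$ is split},\\[3pt]
S_\gamma=X_1\cdots X_m,&T_\gamma=0&\text{otherwise.}
\end{array}
\]
Note that $A_\gamma$, $S_\gamma$ and $T_\gamma$ are determined by $J$, and that $T_\gamma\le S_\gamma^2$. Let $\Gamma_k$ be the set of patterns of level $k$ with $\min J=0$.

\begin{lemma}\label{patterns}
If $\eps_k+M_k\le c$, then
\begin{gather*}
Y_k:=\sum_{\gamma\in\Gamma_k}2^{w}\,\EE[S_\gamma;A_\gamma]\le C\eps_k(\eps_k+M_k)+CM_0\mathbf 1_{\{k=0\}},\\
\sum_{\gamma\in\Gamma_k}2^{w}\,\EE[T_\gamma;A_\gamma]\le CM_k^2.
\end{gather*}
\end{lemma}
\begin{proof}
A pattern in $\Gamma_k$ is specified by the labels and lengths of its $m$ intervals and by $m+1$ gaps of at most $30$ blocks each. The weight $2^w$ factorizes over these pieces. So does the expectation of each term of $S_\gamma$ and $T_\gamma$ on $A_\gamma$, by independence. After summing over its length, a gap contributes at most $\lambda=2^{31}$ and a flaw at most $C\eps_k^2$. A run contributes $M_k$ if its factor $X_i$ is present, and $\rho_k\le C\eps_k$ if it is not.

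Hence the patterns containing a flaw contribute to $Y_k$ at most
\[
\sum_{m\ge1}\lambda^{m+1}\,m\,C\eps_k^2\,(M_k+C\eps_k^2)^{m-1}\le C\eps_k^2.
\]
By \eqref{tall}, the split patterns contribute at most
\[
\sum_{m\ge2}\lambda^{m+1}\left(M_k\rho_k^{m-1}+\rho_kM_k^{m-1}+2\eps_kM_k^m\right)\le C\eps_kM_k.
\]
The remaining patterns have level $0$ and contribute at most $\sum_{m\ge1}\lambda^{m+1}M_0^m\le CM_0$. Finally, the sum involving $T_\gamma$ is at most $\sum_{m\ge2}\lambda^{m+1}M_k^m\le CM_k^2$.
\end{proof}

\section{Renormalization}\label{renormalization}

\subsection{Crossing a run}

We now bound the cost of crossing a run in terms of the pattern in which its descent ends. The surroundings of the pattern enter through one variable. For $k<n$ and a $(k+1)$-interval $J$, let
\[
W_J=\exp\Big(2\sum_{k<j<n}G_j\Big),\qquad G_j=\min\Big\{1,\sum_xf_j(x)\Big\},
\]
where $x$ ranges over the $j$-points with $2\ell_j\le\dist(x,J)\le17\ell_j$. The dependence of $W_J$ on $k$ and $n$ is left implicit.

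\begin{lemma}\label{flanks}
The variable $W_J$ is independent of the variables determined by $J$. If $\sum_{j<n}\eps_j\le1$, then $\EE W_J^6\le C$.
\end{lemma}
\begin{proof}
The variable $G_j$ depends only on ladders at distance between $\ell_j$ and $18\ell_j$ from $J$. This proves the first claim, and shows that the $G_j$ with $j$ in a fixed class modulo $5$ are independent. Since $0\le G_j\le1$ and $\EE G_j\le C\eps_j$, H\"older's inequality gives $\EE W_J^6\le\prod_j(\EE e^{60G_j})^{1/5}\le\exp(C\sum_{j<n}\eps_j)$.
\end{proof}

\begin{lemma}[Main estimate]\label{estimate}
Suppose that the descent of an $n$-run $I$ ends in a pattern $\gamma$ of level $k$, and let $d=n-k$. Then
\begin{equation}\label{eq-estimate}
\frac1{q(I,\ell_n)}\le1+\frac\eta2+C\,2^{w/2}\,W_J^3\left(2^{-d}S_\gamma+4^{-d}T_\gamma\right).
\end{equation}
\end{lemma}
\begin{proof}
\noindent{\bf Step 1: the cost of widening.} For $k\le j<n$, let $F_j$ be the sum of $f_j(x)$ over the $j$-points $x$ that are interior to $K_{j+1}$ but not to $K_j$. Then $F_k=0$. For $j>k$, such points satisfy $6\ell_j\le\dist(x,D_j)\le14\ell_j$ by \eqref{near}, and they are smooth by (D1). There are at most $18$ of them, so $F_j\le18\eta$.

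If moreover $|J|\le\ell_j$, then \eqref{located} gives $2\ell_j\le\dist(x,J)\le17\ell_j$ for these points. In that case $(1-F_j)^{-1}\le e^{2F_j}\le e^{2G_j}$. There are at most $\log_2w$ levels $j>k$ with $|J|>\ell_j$, and for each of them $(1-F_j)^{-1}\le2$. Thus
\begin{equation}\label{W}
W:=\prod_{k\le j<n}(1-F_j)^{-1}\le wW_J.
\end{equation}

\noindent{\bf Step 2: going up the scales.} Let $\Lambda$ be either $\RR$ or a closed half-line whose endpoint is an integer interior to $J$. Put $r_j=q(K_j\cap\Lambda,\ell_j)^{-1}-1$. Adding one $j$-block at a time, \eqref{glue} gives
\[
q(K_{j+1}\cap\Lambda,\ell_j)\ge(1-F_j)\,q(K_j\cap\Lambda,\ell_j).
\]
Together with \eqref{double}, this yields
\[
r_{j+1}\le\Phi\Big(\frac{r_j+F_j}{1-F_j}\Big),\qquad\Phi(r)=\frac{r^2}{1+2r}.
\]
On $[0,\infty)$ we have $0\le\Phi'\le1/2$. Also $(\eta/2+F_j)/(1-F_j)\le19\eta$, and $\Phi(19\eta)\le361\eta^2\le\eta/2$. Hence
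\[
(r_{j+1}-\eta/2)_+\le\frac{(r_j-\eta/2)_+}{2(1-F_j)}.
\]
Iterating, we obtain for $k\le i\le j\le n$
\begin{equation}\label{up}
\frac1{q(K_j\cap\Lambda,\ell_j)}\le1+\frac\eta2+\frac{2^{i-j}\,W}{q(K_i\cap\Lambda,\ell_i)}.
\end{equation}

\noindent{\bf Step 3: patterns that are not split.} Let $U=(1-\eta)^{-w}W\ge1$. By \eqref{W}, $U^3\le C2^{w/2}W_J^3$. By (D1) and repeated use of \eqref{glue},
\begin{equation}\label{bottom}
q(J,\ell_k)^{-1}\le(1-\eta)^{-w}X_1\cdots X_m.
\end{equation}
If $\gamma$ is not split, \eqref{eq-estimate} now follows from \eqref{up} with $\Lambda=\RR$, $i=k$ and $j=n$.

\medskip
\noindent{\bf Step 4: split patterns.} Write $\Pi=[x,x+\ell_k]$, $\phi=\phi(\Pi)$, and
\[
\Lambda'=(-\infty,x+\ell_k],\quad\Lambda''=[x,\infty),\quad X'=X_1,\quad X''=X_2\cdots X_m.
\]
Exactly as in \eqref{bottom},
\[
q(J\cap\Lambda',\ell_k)^{-1}\le(1-\eta)^{-w}X',\qquad q(J\cap\Lambda'',\ell_k)^{-1}\le(1-\eta)^{-w}X''.
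\]
Let $t$ be the largest element of $\{1,2,4,\dots\}$ with $t\le\min\{2^d,X',1/(2\phi)\}$, or $t=1$ if there is none. Then
\begin{equation}\label{t}
t\le X',\qquad 1/t\le2^{-d}+2/X'+4\phi.
\end{equation}
Define $i\in[k,n]$ by $\ell_i=t\ell_k$. We have $v(\Pi,\ell_i)\ge1/2$. For $t>1$ this follows from \eqref{tall}, and for $t=1$ it holds because $x$ is $k$-smooth by (D1).

A vertical crossing of $\Pi\times[0,\ell_i]$ links any horizontal crossings of the rectangles of height $\ell_i$ over $K_i\cap\Lambda'$ and $K_i\cap\Lambda''$. Using FKG, and \eqref{up} between the levels $k$ and $i$ for $\Lambda'$ and for $\Lambda''$, we get
\[
\frac1{q(K_i,\ell_i)}\le2\Big(2+\frac{UX'}t\Big)\Big(2+\frac{UX''}t\Big).
\]
Finally, \eqref{up} between the levels $i$ and $n$, with $\Lambda=\RR$, gives
\[
\frac1{q(I,\ell_n)}-1-\frac\eta2\le8U^32^{-d}\Big(t+X'+X''+\frac{X'X''}t\Big).
\]
By \eqref{t}, the bracket is at most $2X'+3X''+(4\phi+2^{-d})X'X''\le4S_\gamma+2^{-d}T_\gamma$.
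\end{proof}

\subsection{A criterion for percolation}

\begin{proposition}\label{criterion}
There is a universal constant $z>0$ with the following property. If $\eps_0+M_0\le z$ for some choice of $\ell_0$, then $\sum_k\eps_k<\infty$, and the model on $\ZZ_+^2$ satisfies $\PP\{0\leftrightarrow\infty\mid\xi\}>0$ almost surely.
\end{proposition}
\begin{proof}
Let $Z_N=\sum_{k\le N}\eps_k+\max_{k\le N}M_k$. We claim that there are universal constants $c_1$ and $C_1\ge1$ such that, for $N\ge1$,
\begin{equation}\label{recursion}
Z_{N-1}\le c_1\quad\Longrightarrow\quad Z_N\le C_1(Z_0+Z_{N-1}^2).
\end{equation}
Assume $Z_{N-1}\le c_1$ with $c_1$ small, and write $\sigma=Z_0+Z_{N-1}^2$. By Lemma~\ref{patterns},
\begin{equation}\label{sumY}
\sum_{k<N}Y_k\le C\sigma.
\end{equation}
Let $1\le n\le N$, and suppose that the descent of a run $I=[0,\nu\ell_n]$ ends at level $k=n-d$. By \eqref{located}, $J\subset I\subset J^{+3\ell_n}$. So the final pattern is one of at most $2^{d+1}$ translates, by multiples of $\ell_{k+1}$, of an element of $\Gamma_k$. Given the pattern, $\nu$ takes at most four values, and $\nu\le6+w/2$.

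\medskip
\noindent{\bf The sum of the $\eps_n$.} Take $I=[0,2\ell_n]$, and let $a_n=1-q(I,\ell_n)$ and $a_n'=1-q(I,\ell_{n-1})$. By \eqref{glue}, $\EE a_n'\le9\eps_{n-1}$. By \eqref{double}, $\sqrt{a_n}\le a_n'$, so $a_n\le\sqrt\eta\,a_n'$ whenever $a_n\le\eta$. As $9\sqrt\eta<1/2$,
\begin{equation}\label{eps}
\eps_n\le\tfrac12\eps_{n-1}+\PP\{a_n>\eta\}.
\end{equation}
If $a_n>\eta$, then $I$ is an $n$-run and $1/q(I,\ell_n)>1+\eta$. Since $T_\gamma\le S_\gamma^2$ and $W_J\ge1$, Lemma~\ref{estimate} shows that its pattern satisfies $2^{w/2-d}S_\gamma W_J^3\ge c$. For each fixed pattern we condition on the ladders over $J$, and apply Markov's inequality to $W_J^6$ using Lemma~\ref{flanks}. Summing over the patterns gives
\[
\PP\{a_n>\eta\}\le C\sum_{k<n}\sum_{\gamma\in\Gamma_k}\EE\Big[2^{d}\min\big\{1,(2^{w/2-d}S_\gamma)^2\big\};A_\gamma\Big].
\]
For every $s>0$ we have $\sum_{d\ge1}\min\{2^d,s^22^{-d}\}\le4s$. Hence the sum of these probabilities over $1\le n\le N$ is at most $C\sum_{k<N}Y_k$. With \eqref{sumY} and \eqref{eps}, this gives
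\begin{equation}\label{sumeps}
\sum_{n\le N}\eps_n\le C\sigma.
\end{equation}

\noindent{\bf The bound on $M_n$.} If $c_1$ is small, \eqref{sumeps} allows us to apply Lemma~\ref{rare} at every level $n\le N$. Insert \eqref{eq-estimate} into \eqref{defM}. The term $1+\eta/2$ contributes at most $2\rho_n$. We sum the other term over all possible patterns, using $2^\nu\le64\cdot2^{w/2}$ and Lemma~\ref{flanks}. By Lemma~\ref{patterns},
\begin{align*}
M_n&\le2\rho_n+C\sum_{k<n}2^d\sum_{\gamma\in\Gamma_k}2^w\,\EE\big[2^{-d}S_\gamma+4^{-d}T_\gamma;A_\gamma\big]\\
&\le C\eps_n+C\sum_{k<n}Y_k+C\sum_{k<n}2^{k-n}M_k^2\le C\sigma.
\end{align*}
This proves \eqref{recursion}.

\medskip
\noindent{\bf Conclusion.} Choose $z$ with $2C_1z\le c_1$ and $4C_1^2z\le1$. By induction, $Z_N\le2C_1z$ for all $N$, so $\sum_k\eps_k<\infty$. By the Borel--Cantelli lemma, almost surely for all large $k$ there is a horizontal crossing of $[0,2\ell_k]\times[0,\ell_k]$ and a vertical crossing of $[0,\ell_k]\times[0,2\ell_k]$. The horizontal crossing of index $k$ meets the vertical ones of indices $k$ and $k+1$. So the quadrant almost surely contains an infinite cluster.

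For almost every $\xi$ there is therefore a vertex $u$ with $\PP\{u\leftrightarrow\infty\mid\xi\}>0$. It lies on a line whose bonds are not useless. This line meets an axis, and in the quadrant the bonds of the axes are never useless. Thus $\PP\{0\leftrightarrow u\mid\xi\}>0$, and the FKG inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

In this section $\pi$, $\theta$, $L$ and $\Xi_R$ all refer to $p=p_g$.

\subsection{Crossing a chain of bad ladders. Proof of (i)}

Replacing $p_b$ by $\min\{p_b,(L\theta^2)^{-1}\}$ leaves the hypothesis of (i) unchanged and can only make percolation harder. We may therefore assume that
\begin{equation}\label{dilute}
p_bL\theta^2\le1,\qquad\delta\le c_0\,p_b\theta^2\le c_0/L.
\end{equation}
We shall verify the condition of Proposition~\ref{criterion}. Let $z'=\min\{z,\eta\}/4$. By (K2) there is a universal integer $\kappa\ge8$ such that, with
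\[
\ell=\ell_0=\kappa L,
\]
the rectangle $[0,2\ell]\times[0,\ell]$ has a horizontal crossing with $P_{p_g}$-probability at least $1-z'$. Take $c_0\le z'/(3\kappa)$, so that $3\delta\ell\le z'$. This rectangle involves $3\ell$ ladders, and hence $\eps_0\le2z'\le z/2$. Similarly, if there is no bad ladder over $B_0(x)$, then $f_0(x)\le3(z'+\delta\ell)\le\eta$.

So there is a bad ladder over $B_0(x)$ for every $0$-rough point $x$. Let $I=[0,\nu\ell]$ be a $0$-run, and let $x_1<\dots<x_m$ be the indices $i\in[0,\nu\ell)$ with $\xi^H_i=1$. Since $I$ is covered by such intervals $B_0(x)$,
\begin{equation}\label{chain}
\nu\le4m,\qquad x_1<2\ell,\qquad x_m\ge(\nu-2)\ell,\qquad g_i:=x_{i+1}-x_i\le4\ell.
\end{equation}
Put $b_i=g_i\wedge\ell$ for $1\le i<m$, and $b_0=b_m=\ell$.

\begin{lemma}\label{second}
Under \eqref{dilute} and \eqref{chain},
\[
q(I,\ell)\ge c^m\mu,\qquad\text{where}\quad\mu=\prod_{i=0}^{m-1}p_b\,b_i\,\pi(b_i)^2.
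\]
\end{lemma}
\begin{proof}
As $q(I,\ell)$ is determined by $I$, we may take $\xi^H_i=0$ for $i\notin[0,\nu\ell)$. We also condition on $\xi^V_j=0$ for all $0\le j<\ell$, an event of probability at least $1/2$. Put $x_0=x_1-2\ell$ and $x_{m+1}=x_m+2\ell$, and consider the rectangles
\[
R_i=[x_i+1,x_{i+1}]\times[1,\ell-1],\qquad0\le i\le m.
\]
Each $R_i$ with at least two columns carries homogeneous percolation with parameter $p_g$. We shall use no bond of the others.

Call a sequence $y=(y_1,\dots,y_m)$ of integers in $[\ell/4,3\ell/4]$ \emph{admissible} if $|y_{i+1}-y_i|<b_i$ for $1\le i<m$. The number of such sequences lies between $c^m\prod_{i<m}b_i$ and $C^m\prod_{i<m}b_i$, where the products start at $i=0$. Let $E_y$ be the event that
\begin{itemize}
\item the bonds $\langle(x_i,y_i),(x_i+1,y_i)\rangle$, $1\le i\le m$, are open;
\item $(x_i+1,y_i)$ is joined to $(x_{i+1},y_{i+1})$ in $R_i$, for $1\le i<m$;
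\item $(x_1,y_1)$ is joined in $R_0$ to the left side of $R_0$, and $(x_m+1,y_m)$ is joined in $R_m$ to the right side of $R_m$.
\end{itemize}
When $g_i=1$, the two vertices in the second condition coincide. By \eqref{chain}, $E_y$ implies a horizontal crossing of $I\times[0,\ell]$. Let $\mathcal N$ be the number of admissible $y$ for which $E_y$ occurs. By independence and Lemma~\ref{strip}, the mean of $\mathcal N$ is at least $c^m\mu$.

For the second moment, define positive functions $u_0,\dots,u_m$ on $\ZZ\cap[-\ell,\ell]$ by
\[
u_i(0)=1,\qquad u_i(\Delta)=\sqrt{p_b}\,\pi(|\Delta|\wedge b_i)\quad(\Delta\ne0).
\]
Let $y,y'$ be admissible and $\Delta_i=y_i'-y_i$. The $i$th bad ladder contributes a factor $p_b$ to the probability of $E_y\cap E_{y'}$ if $\Delta_i=0$, and $p_b^2$ otherwise. By Lemma~\ref{strip}, this probability is at most
\[
C^m\prod_{i=0}^{m-1}p_b\,\pi(b_i)^2\ \prod_{i=1}^mu_{i-1}(\Delta_i)\,u_i(\Delta_i).
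\]
Since $|\Delta_{i+1}-\Delta_i|\le2b_i$, summing over $y$ and $(\Delta_i)$ bounds the second moment of $\mathcal N$ by $C^m\mu\,\langle u_0,\Theta_1\cdots\Theta_{m-1}u_m\rangle$. Here $\Theta_i$ is the symmetric matrix
\[
\Theta_i(\Delta,\Delta')=u_i(\Delta)\,u_i(\Delta')\,\mathbf 1\{|\Delta-\Delta'|\le2b_i\}.
\]
By Lemma~\ref{arms} and \eqref{dilute}, the sum of $u_i^2$ over any set of at most $4b_i+1$ integers is at most
\[
1+Cp_b\,b_i\pi(b_i)^2\le1+Cp_b\,\ell\,\pi(\ell)^2\le1+Cp_bL\theta^2\le C.
\]
Hence $\|u_0\|_2,\|u_m\|_2\le C$, and $\Theta_iu_i\le Cu_i$ pointwise. By Schur's test, $\Theta_i$ has operator norm at most $C$. The second moment of $\mathcal N$ is thus at most $C^m\mu$, and the Cauchy--Schwarz inequality shows that $\mathcal N\ge1$ with probability at least $c^m\mu$.
\end{proof}

We can now bound $M_0$. A given set of $m$ ladders is bad with probability $\delta^m$. By \eqref{arms2},
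\[
\sum_{g=1}^{4\ell}\frac1{(g\wedge\ell)\,\pi(g\wedge\ell)^2}\le\frac C{\theta^2}+\frac{4\ell}{L\theta^2}\le\frac C{\theta^2}.
\]
Summing over $\nu\le4m$, over the $2\ell$ values of $x_1$ and over $g_1,\dots,g_{m-1}$, Lemma~\ref{second} gives
\[
M_0\le\sum_{m\ge1}2^{4m+1}\Big(\frac{C\delta}{p_b}\Big)^m\frac{2\ell}{\ell\,\pi(\ell)^2}\Big(\frac C{\theta^2}\Big)^{m-1}\le\sum_{m\ge1}\Big(\frac{C\delta}{p_b\theta^2}\Big)^m.
\]
By \eqref{dilute}, this is at most $z/2$ if the universal constant $c_0$ is small enough. Proposition~\ref{criterion} now proves (i).

\subsection{Barriers. Proof of (ii)}

\begin{lemma}\label{barrier}
Each of the following conditions implies $\PP\{0\leftrightarrow\infty\}=0$.
\begin{enumerate}
\item[(a)] $\delta>p_b$.
\item[(b)] $1-(1-\delta)^R\ge2p_b\Xi_R$ for some integer $R\ge1$.
\end{enumerate}
Under (b) this remains true if useless bonds are treated like the other bonds of their ladders.
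\end{lemma}
\begin{proof}
Under (a) put $R=1$, $\beta=\delta$ and $\tau=p_b$. Under (b) put $\beta=1-(1-\delta)^R$ and $\tau=p_b\Xi_R\le1/2$. In both cases $\tau<\beta$. Let $m\ge2$, and consider a stretch of $2Rm$ consecutive parallel ladders, numbered from $0$. Under (a) we call it a \emph{barrier} if its first $m$ ladders are bad, and we select these. Under (b) we call it a barrier if each range $[2iR,(2i+1)R)$, $0\le i<m$, contains a bad ladder, and we select one in each range. A stretch is a barrier with probability $\beta^m$.

A self-avoiding open path across a barrier contains a piece that starts with a bond $e$ of the first selected ladder, ends with a bond of the last one, and uses no other bond of these two ladders. We claim that, given $\xi$ and $e$, such a piece exists with probability at most $2\tau^m$. Under (a) the piece must be straight, and the claim is clear. Under (b) it uses $j\ge m$ distinct bonds of selected ladders, linked by disjoint open paths in the strips between these ladders. Each strip has more than $R$ and fewer than $3R$ columns, and its bonds are open with probability at most $p_g$. The BK inequality \cite{Gr} gives the bound $\sum_{j\ge m}p_b^j\,\Xi_R^{j-1}\le2\tau^m$, without any use of the fact that useless bonds are closed.

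Let $N_m=2Rm\lceil m\beta^{-m}\rceil$. With probability at least $1-2e^{-m}$, both $\xi^H$ and $\xi^V$ have a barrier among their first $N_m$ ladders. A path from the origin to infinity must cross one of these two barriers inside $[0,N_m]^2$. Hence
\[
\PP\{0\leftrightarrow\infty\}\le2e^{-m}+4(N_m+1)\tau^m,
\]
which tends to $0$ as $m\to\infty$.
\end{proof}

Suppose now that $\min\{\delta,1/L\}\ge C_0p_b\theta^2$. If $p_g>3/4$, then $\theta\ge\theta(3/4)>0$, and (a) holds once $C_0>\theta(3/4)^{-2}$. If $p_g\le3/4$, then Lemma~\ref{susceptibility} gives, for $C_0$ large,
\[
1-(1-\delta)^L\ge\tfrac12\min\{\delta L,1\}\ge\tfrac12C_0\,p_bL\theta^2\ge2p_b\Xi_L,
\]
so (b) holds with $R=L$. This proves (ii).

The lower bound in \eqref{eq-main} follows from (i). For the upper bound, either $1/L<C_0p_b\theta^2$, or else (ii) gives $\delta_c\le C_0p_b\theta^2$. The proof of Theorem~\ref{main} is complete.\qed

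\section{An application}\label{potts}

Consider the ferromagnetic $\mathsf q$-state Potts model on $\ZZ_+^2$, with coupling $J_1>0$ on all bonds of bad ladders and $J_2\ge J_1$ on all bonds of good ladders. It was observed in \cite{LSV} that this model orders when $J_2$ is large and $\delta$ is small. We can now say how small. Normalize the couplings so that the associated random-cluster model has edge parameters $\overline p(J)=1-e^{-2J}$, and let
\[
\underline p(J)=\frac{1-e^{-2J}}{1+(\mathsf q-1)e^{-2J}}.
\]
Say that the model \emph{orders} if, in the infinite-volume measure with a constant boundary condition, the spin at the origin takes the boundary value with probability greater than $1/\mathsf q$.

\begin{corollary}
Suppose that $\underline p(J_2)>1/2$. There are $c',C'>0$, depending only on $\mathsf q$ and $J_2$, such that for every $J_1\in(0,J_2]$ the model almost surely orders if $\delta\le c'J_1$, and almost surely does not order if $\delta\ge C'J_1$.
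\end{corollary}
\begin{proof}
The model orders exactly when the origin percolates with positive probability in the wired random-cluster measure. This measure lies stochastically between the independent percolation measures with parameters $\underline p$ and $\overline p$; see \cite{ACCN}. Both $\underline p(J_1)$ and $\overline p(J_1)$ are comparable with $J_1$, with constants depending on $\mathsf q$ and $J_2$. Closing the useless bonds only hinders percolation, so the first claim follows from Theorem~\ref{main}(i) with $p_b=\underline p(J_1)$ and $p_g=\underline p(J_2)$. The second follows from Lemma~\ref{barrier}(b) with $R=1$, $p_b=\overline p(J_1)$ and $p_g=\overline p(J_2)$.
\end{proof}

\end{document}
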